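\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[Castelnuovo's bound and the compactified Jacobian]{Castelnuovo's bound and the compactified Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H50, 14C05, 14D23}
\keywords{Compactified Jacobian, Quot scheme, Castelnuovo's bound, space curve singularities}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\len}{length}
\newcommand{\ra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calS}{\mathscr{S}}
\newcommand{\calT}{\mathscr{T}}
\newcommand{\calX}{\mathscr{X}}
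\newcommand{\calY}{\mathscr{Y}}
\newcommand{\calZ}{\mathscr{Z}}
\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{summary}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
We show that Castelnuovo's bound for the genus of a space curve also bounds the dimension of every component of its compactified Jacobian, whatever the singularities are. More generally, in characteristic zero we determine the largest possible dimension of the stack of torsion free sheaves of given rank on an integral curve of degree $d$ that spans $\PP^r$. The case of rank two gives a sharp inequality for the multiplicities of the singular points.
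\end{abstract}

\maketitle

\section*{Introduction}

This article gives a sharp bound for the number of moduli of torsion free sheaves on a projective curve with arbitrary singularities. The question comes from the Quot schemes of points, whose dimensions on a singular curve are governed by this number.

Let $C$ be an integral projective curve of arithmetic genus $p_a$. The compactified Jacobian $\bar J(C)$ parametrises the torsion free sheaves of rank one and fixed degree on $C$. For large $n$ the Quot scheme $\Quot^n(\omega_C)$ is a projective bundle over it \cite{AK}. If the singularities of $C$ are planar, then $\bar J(C)$ is irreducible of dimension $p_a$, by Altman, Iarrobino and Kleiman \cite{AIK} and by Rego \cite{Rego}.

In all other cases $\bar J(C)$ is reducible (\cite{Rego}, \cite{KK}). It can have components of dimension greater than $p_a$. This was shown in \cite{AIK} by means of Grassmannians of submodules, of the kind that Iarrobino had used for Hilbert schemes \cite{Iarrobino}. Kass has described one additional component on non-Gorenstein curves \cite{Kass}. These results bound the dimension from below.

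An upper bound is obtained by pushing the sheaves forward along a birational projection $f\colon C\ra C'$ onto a plane curve. For sheaves with finite support, Skjelnes identified the fibres of such push-forward maps with \emph{module restrictions}, which parametrise the extensions of a module structure to a larger ring \cite{Skjelnes}. For torsion free sheaves an extension is unique if it exists. So $\bar J(C)$ injects into $\bar J(C')$, and has dimension at most $\binom{d-1}{2}$ when $C$ has degree $d$. We know of no better bound in terms of the degree in the literature. Our purpose is to measure how restrictive it is to ask that the module structure extends. We find that a single additional coordinate removes about half of the parameters.

Write $\calT^{\rho}_C$ for the stack of torsion free sheaves of rank $\rho$ on $C$. No stability condition is imposed.

\begin{summary}\label{main}
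Let $C$ be an integral curve of degree $d$ that spans $\PP^r$, with $r\geq 3$, over an algebraically closed field of characteristic zero. Then
$$\dim \bar J(C)\leq \fl{\frac{(d-r+1)^2}{4}},$$
and for every rank $\rho$ we have
$$\dim \calT^{\rho}_C\leq \fl{\frac{\rho^2(d-r+1)^2}{4}}-\rho^2 .$$
For each $d>r$ there is a curve for which equality holds in all ranks.
\end{summary}

For $r=3$ the first bound is Castelnuovo's bound $\lfloor (d-2)^2/4\rfloor$. His theorem \cite[Chapter III]{ACGH} is the statement for the component of $\bar J(C)$ that contains the line bundles. For $r\geq 4$ his bound is about $d^2/(2r-2)$, so the theorem also shows that the other components need not obey it.

The proof has two parts. We first degenerate $C$, together with its sheaves, to the cone over a hyperplane section. This replaces unknown singularities by $d$ concurrent lines, no three of them in a plane. We then construct a sheaf on the cone by adding the lines one at a time, in an order that depends on the sheaf. Two integers $\alpha$ and $\beta$ are attached to each stage, and the number of parameters in a step is at most the increase of the product $\alpha\beta$.

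The second part gives an exact formula at ordinary multiple points. It should be compared with Noether's formula $p_a=g+\sum\binom{m_P}{2}$ for curves with planar singularities.

\begin{summary}\label{local}
Let $C$ be an integral projective curve of geometric genus $g$ over an algebraically closed field. Let $P$ run through the singular points of $C$, the infinitely near ones included, and let $m_P\geq 2$ be their multiplicities. Then
$$\dim \calT^{\rho}_C\geq \rho^2(g-1)+\sum_P\fl{\frac{\rho^2m_P^2}{4}}.$$
Equality holds if at each singular point the branches are smooth, with distinct tangent lines of which no three lie in a plane.
\end{summary}

For $\rho=2$ the two theorems combine to a statement in which no sheaves appear.

\begin{summary}\label{mult}
For a curve as in Theorem \ref{main}, with $g$ and $m_P$ as in Theorem \ref{local}, we have
$$4g+\sum_P m_P^2\leq (d-r+1)^2 .$$
\end{summary}

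We also obtain a bound for the punctual Quot schemes of $C$ that is independent of the number of points (Corollary \ref{quot}). The characteristic is used only to find a hyperplane section in general position, and Theorem \ref{reduced} is a version that holds in every characteristic.

\section{Stacks of torsion free sheaves}

We begin by fixing notation, and by expressing the dimension of the stack of torsion free sheaves through local data.

\subsection{Conventions}\label{conventions}
We work over an algebraically closed field $k$. All stacks are algebraic and locally of finite type over $k$. The dimension of a stack is computed on smooth charts, by subtracting the relative dimension of the chart. The following facts reduce in this way to the corresponding facts for schemes.
\begin{enumerate}
\item If all fibres of $\calX\ra\calY$ over $k$-points have dimension at most $c$, then $\dim\calX\leq\dim\calY+c$.
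\item If $\calX\ra\calY$ is representable and surjective, then $\dim\calX\geq\dim\calY$.
\item If $\calX$ is integral and a non-zero function on $\calX$ has a zero, then its zero locus has dimension $\dim\calX-1$.
\end{enumerate}
A morphism that is fully faithful on geometric points has fibres of dimension at most zero.

\subsection{Torsion free sheaves}
Let $C$ be a reduced projective curve. A coherent sheaf on $C$ is \emph{torsion free} if it has no non-zero subsheaf with finite support. Such sheaves form an open substack of the stack of coherent sheaves (\cite[4.6.2.1]{LMB}, \cite[2.3.1]{HL}). We let $\calT^{\rho}_C$ denote the open and closed part where the rank is $\rho$ on every component of $C$.

If $C$ is smooth and connected of genus $g$, then $\calT^{\rho}_C$ is the stack $\Bun^{\rho}_C$ of vector bundles, which is smooth of dimension $\rho^2(g-1)$. If $C$ is integral, then a torsion free sheaf of rank one has only scalar automorphisms, and consequently
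\begin{equation}\label{gerbe}
\dim\bar J(C)=\dim\calT^1_C+1 .
\end{equation}

\subsection{Lattices}
Let $O$ be the complete local ring of a point on a reduced curve. Let $\tilde O$ be its normalisation, and $\cc$ the conductor. We denote by $X^{\rho}(O)$ the set of $O$-submodules $L\subseteq\tilde O^{\rho}$ such that $\tilde OL=\tilde O^{\rho}$. Such a module contains $\cc L=\cc\tilde O^{\rho}$. Hence $X^{\rho}(O)$ is an open subset of the Quot scheme of the finite length $O$-module $(\tilde O/\cc)^{\rho}$.

\begin{lemma}\label{product}
Let $C$ be a reduced projective curve whose components have geometric genera $g_1,\ldots,g_c$. Then
$$\dim\calT^{\rho}_C=\rho^2\sum_{j=1}^c(g_j-1)+\sum_{P\in\operatorname{Sing}C}\dim X^{\rho}(\hat{\calO}_{C,P}).$$
\end{lemma}

\begin{proof}
Let $\nu\colon\tilde C\ra C$ be the normalisation, with conductor $\cc$. Let $\calS$ be the stack of pairs $(E,F)$, where $E$ is a vector bundle of rank $\rho$ on $\tilde C$, and $F$ is an $\calO_C$-module between $\cc\,\nu_*E$ and $\nu_*E$ that generates $E$. In families we require that $\nu_*E/F$ is flat over the base. Then $\calS$ is open in a relative Quot scheme over $\Bun^{\rho}_{\tilde C}$. Locally on the base it is a product with fibre $\prod_PX^{\rho}(\hat{\calO}_{C,P})$, so its dimension is the right hand side of the formula.

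The map $\calS\ra\calT^{\rho}_C$ that forgets $E$ is representable, since $F$ generates $E$. It is an equivalence on geometric points, with inverse given by $E=\nu^*F/\text{torsion}$. Now apply \ref{conventions} (1) and (2).
\end{proof}

\begin{rem}
This description is standard in rank one. See \cite{Rego}, \cite{GP} and \cite{Beauville}.
\end{rem}

\section{Adding a branch}

This section contains the main estimate. It concerns the ways in which a module can be extended over one more branch of a curve.

\begin{defn}
A point on a reduced curve is \emph{in general position} if its branches are smooth, their tangent lines are distinct, and no three of these lines lie in a plane of the Zariski tangent space.
\end{defn}

\subsection{Notation}\label{setup}
Let $(R,\mm)$ be the local ring of a point in general position, and assume that the irreducible components through the point are smooth. Fix two different minimal primes $\pp$ and $\qq$ of $R$. Let $D=R/\pp$, a discrete valuation ring, and let $K$ be its fraction field.

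Let $L$ be an $R$-module with a finite filtration whose quotients have the form $R/\mathfrak b$, for minimal primes $\mathfrak b$ different from $\pp$ and $\qq$. Repetitions are allowed. Let $n$ be the number of quotients, and put
$$\alpha=\len(L/\qq L),\qquad \beta=n-\alpha .$$

\subsection{Extensions}\label{extensions}
Some element of $R$ annihilates $L$ and is invertible in $K$. Hence $\Ext^i_R(L,K)=0$ for all $i$, and for each $s\geq 0$ we have
\begin{equation}\label{ext}
\Ext^1_R(L,D^s)=\Hom_R(L,K/D)^s .
\end{equation}
By duality over $D$, this vector space has dimension $s\cdot\len(L/\pp L)$. The extension given by an element $e$ is
$$L_e=\{(w,v)\in L\oplus K^s \mid e(w)=v \bmod D^s\}.$$
The two branches have different tangents, so $\qq D$ is the maximal ideal of $D$. Tensoring the extension with $R/\qq$ gives an exact sequence
$$\Tor_1^R(L,R/\qq)\ra k^s\ra L_e/\qq L_e\ra L/\qq L\ra 0,$$
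in which the first map depends linearly on $e$. Let $V_e\subseteq k^s$ be its image. Equivalently, $V_e$ is the image of $D^s\cap\qq L_e$. If $\epsilon(e)$ denotes the codimension of $V_e$, then
\begin{equation}\label{jump}
\len(L_e/\qq L_e)=\alpha+\epsilon(e).
\end{equation}

\begin{lemma}\label{key}
In the situation of \ref{setup} there are a submodule $W\subseteq L$ of colength at most $\beta$, and a uniformiser $y$ of $D$, with the following property. For every $e$, and every $(w,v)\in L_e$ with $w\in W$, the vector $yv$ lies in $D^s$ and its residue class lies in $V_e$.
\end{lemma}

\begin{proof}
As $\pp+\qq=\mm$, the ring $R/(\pp\cap\qq)$ is the fibre product of $R/\pp$ and $R/\qq$ over $k$, and has embedding dimension two. The image of $\pp\cap\qq$ in $\mm/\mm^2$ therefore consists of all linear forms that vanish on the plane spanned by the two tangent lines. No other tangent line lies in this plane, and $k$ is infinite. So we can choose $x\in\pp\cap\qq$ that is a uniformiser on each of the other branches. Then $x$ is injective on each quotient of the filtration of $L$, with cokernel $k$, and we get $\len(L/xL)=n$.

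Choose $y\in\qq$ that maps to a uniformiser of $D$, and put
$$W=\{w\in L\mid yw\in xL\}.$$
Multiplication by $y$ identifies $L/W$ with $(xL+yL)/xL$. Since $x$ and $y$ lie in $\qq$, we have
$$\len(L/W)=n-\len\bigl(L/(x,y)L\bigr)\leq n-\alpha=\beta .$$
Let $(w,v)\in L_e$ with $w\in W$. Write $yw=xw'$, and lift $w'$ to an element $(w',v')$ of $L_e$. As $x$ annihilates $K$, we obtain
$$(0,yv)=y(w,v)-x(w',v')\in\qq L_e .$$
Thus $yv$ belongs to $D^s\cap\qq L_e$.
\end{proof}

\begin{prop}\label{step}
Assume in addition that $\len(L/\pp L)\leq\alpha$. Then, for each integer $\epsilon$ with $0\leq\epsilon\leq s$, the locus in $\Ext^1_R(L,D^s)$ where $\epsilon(e)=\epsilon$ has dimension at most
$$(\alpha+\epsilon)(\beta+s-\epsilon)-\alpha\beta .$$
\end{prop}

\begin{proof}
On this locus, with its reduced structure, $e\mapsto V_e$ is a morphism to a Grassmannian of dimension $\epsilon(s-\epsilon)$. Consider the fibre over a subspace $V$. Choose a basis of $D^s$ whose last $s-\epsilon$ members reduce to a basis of $V$, and write $e=(e_1,\ldots,e_s)$ in this basis.

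Suppose that $V_e=V$, and let $(w,v)\in L_e$ with $w\in W$. By Lemma \ref{key} the first $\epsilon$ coordinates of $yv$ lie in $yD$. Hence the first $\epsilon$ coordinates of $v$ lie in $D$. This says that $e_1,\ldots,e_{\epsilon}$ vanish on $W$. The fibre is therefore contained in
$$\Hom_R(L/W,K/D)^{\epsilon}\oplus\Hom_R(L,K/D)^{s-\epsilon},$$
a vector space of dimension at most $\epsilon\beta+(s-\epsilon)\alpha$. Adding $\epsilon(s-\epsilon)$ gives the stated number.
\end{proof}

\section{Sheaves on concurrent lines}

Proposition \ref{step} has a hypothesis that compares two branches. In this section we arrange for it to hold at every step, by letting the sheaf decide the order of the branches.

\begin{thm}\label{star}
Let $\Lambda=\ell_1\cup\cdots\cup\ell_d$ be a reduced projective curve whose components are isomorphic to $\PP^1$. Assume that they all pass through a point $o$ in general position, and are otherwise disjoint. Let $\rho_1,\ldots,\rho_d$ be non-negative integers with sum $N$. Then the stack $\calT$ of torsion free sheaves on $\Lambda$ having rank $\rho_i$ on $\ell_i$ satisfies
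$$\dim\calT\leq\fl{\frac{N^2}{4}}-\sum_{i=1}^d\rho_i^2 .$$
\end{thm}

\begin{proof}
For a coherent sheaf $G$ whose support does not contain $\ell_i$ we put
$$a_i(G)=\len(G\otimes\calO_{\ell_i}).$$
This number is upper semicontinuous in families.

\emph{Chains.} Fix a numbering of the components. Let $\calY_t$ be the stack of chains of surjections
$$F_t\ra F_{t-1}\ra\cdots\ra F_0=0$$
of coherent sheaves on $\Lambda$, in which the kernel $E_j$ of $F_j\ra F_{j-1}$ is a vector bundle of rank $\rho_j$ on $\ell_j$. It is algebraic, being locally closed in an iterated relative Quot scheme over the stack of coherent sheaves. There is a natural map
\begin{equation}\label{tower}
\calY_t\ra\calY_{t-1}\times\Bun^{\rho_t}_{\ell_t}.
\end{equation}
The supports of $F_{t-1}$ and $E_t$ meet only at $o$, and there are no non-zero local homomorphisms from $F_{t-1}$ to $E_t$. So the fibre of \eqref{tower} is the vector space
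$$\Ext^1_{\Lambda}(F_{t-1},E_t)=\Ext^1_R(F_{t-1,o},E_{t,o}),\qquad R=\calO_{\Lambda,o}.$$

Fix also integers $\alpha_0=0,\alpha_1,\ldots,\alpha_{d-1}$, and put $\beta_j=\rho_1+\cdots+\rho_j-\alpha_j$. Let $\calZ_t\subseteq\calY_t$ be the reduced locally closed substack defined by the conditions
\begin{equation}\label{greedy}
a_{j+1}(F_j)\leq a_d(F_j)=\alpha_j\qquad\text{for all } j\leq\min(t,d-1).
\end{equation}

\emph{The dimension of $\calZ_d$.} We may assume that $\calZ_d$ is not empty. Let $1\leq t\leq d-1$. We apply Proposition \ref{step} with $L=F_{t-1,o}$ and $s=\rho_t$, where $\pp$ and $\qq$ are the primes of $\ell_t$ and $\ell_d$. Its hypothesis is \eqref{greedy} for $j=t-1$. By \eqref{jump} the points of $\calZ_t$ have $\epsilon(e)=\alpha_t-\alpha_{t-1}$. Since $\Bun^{\rho_t}_{\ell_t}$ has dimension $-\rho_t^2$, we obtain
$$\dim\calZ_t\leq\dim\calZ_{t-1}-\rho_t^2+\alpha_t\beta_t-\alpha_{t-1}\beta_{t-1}.$$
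For $t=d$ the whole fibre of \eqref{tower} over a point of $\calZ_{d-1}\times\Bun^{\rho_d}_{\ell_d}$ has dimension $\rho_d\alpha_{d-1}$, by the computation in \eqref{ext}. Adding up, and writing $\alpha=\alpha_{d-1}$, we find
$$\dim\calZ_d+\sum_i\rho_i^2\leq\alpha\beta_{d-1}+\alpha\rho_d=\alpha(N-\alpha)\leq\fl{\frac{N^2}{4}} .$$

\emph{Every sheaf occurs.} The map $\calZ_d\ra\calT$ that sends a chain to $F_d$ is representable. By \ref{conventions} (2) it remains to see that these maps are jointly surjective, as the numbering and the integers $\alpha_j$ vary.

Let $F$ be a geometric point of $\calT$. For a set $S$ of components, let $F_S$ be the restriction of $F$ to their union, modulo torsion. Start with $S$ empty. At each stage, add to $S$ a component $\ell_i\notin S$ for which $a_i(F_S)$ is smallest. Number the components in the order in which they are added. The sheaves $F_S$ then form a point of $\calY_d$ with $F_d=F$. The component that ends up last was a candidate at every stage, so $a_{j+1}(F_j)\leq a_d(F_j)$ for all $j\leq d-1$. Hence \eqref{greedy} holds with $\alpha_j=a_d(F_j)$.
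\end{proof}

\begin{rem}
Adding smooth branches one at a time corresponds to the use of the Iwasawa decomposition by Kazhdan and Lusztig in the planar case \cite{KL}. The product $\alpha\beta$ is modelled on the dimension of the locus of upper triangular matrices with square zero, rank $\beta$ and corank $\alpha$; compare \cite{Spaltenstein}. Counting objects by means of an ordering chosen from the object itself is familiar in combinatorics, for instance from \cite{KW}.
\end{rem}

\section{Infinitely near points}

We now construct large families of sheaves, and prove Theorem \ref{local}.

\subsection{Blowing up}
Let $(O,\mm)$ be the complete local ring of a point of multiplicity $m$ on a reduced curve. Choose $z\in\mm$ with $\mm\tilde O=z\tilde O$. Then $m=\dim_k\tilde O/z\tilde O$, and the blow-up of $O$ is the ring $O'=O[\mm/z]$. It is a product of local rings $O_w$, one for each point $w$ in the first neighbourhood, and their multiplicities are at most $m$. After finitely many blow-ups we reach $\tilde O$. See \cite{Lipman}.

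\begin{prop}\label{lower}
Let $P$ run through the singular points that are equal or infinitely near to the closed point of $O$. Then
$$\dim X^{\rho}(O)\geq\sum_P\fl{\frac{\rho^2m_P^2}{4}}.$$
\end{prop}

\begin{proof}
We prove a more precise statement, by induction on the number of blow-ups. There are a local ring $A$ with $O\subseteq A\subseteq\tilde O$, and a non-empty constructible subset $Y\subseteq X^{\rho}(O)$ of the stated dimension, such that each member of $Y$ is an $A$-module generated by $\max(\rho,\lceil\rho m/2\rceil)$ elements. If $O$ is regular, take $A=O$ and $Y=\{O^{\rho}\}$.

Assume that $m\geq 2$, and put $h=\lceil\rho m/2\rceil\geq\rho$. Let $A_w$ and $Y_w$ be the data for the rings $O_w$, and let $A'$ and $Y'$ be their products. Put $A=k+zA'$. This is a local ring with maximal ideal $zA'$, and it contains $O$ because $\mm\subseteq zO'$.

Each $L'\in Y'$ is generated by $h$ elements over $A'$. It has finite colength in $\tilde O^{\rho}$, so $L'/zL'$ has dimension $\rho m$. The subspaces of dimension $h$ that generate $L'/zL'$ over $A'$ therefore form a non-empty open subset of a Grassmannian of dimension
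$$h(\rho m-h)=\fl{\rho^2m^2/4}.$$
Let $L\subseteq L'$ be the inverse image of such a subspace. It is an $A$-module, and $A'L=L'$. In particular $L$ belongs to $X^{\rho}(O)$, and $L$ determines both $L'$ and the subspace. We also have $zA'L=zL'$, so $L$ is generated by $h$ elements over $A$. The set $Y$ of all these modules $L$ has the required properties.
\end{proof}

\begin{rem}
A single step of this construction is the Grassmannian argument of \cite{AIK}. The rings $k+zA'$ are those that appear in the construction of the Arf closure \cite{Lipman}.
\end{rem}

\begin{cor}\label{ordinary}
If $O$ is the complete local ring of a point in general position with $m\geq 2$ branches, then $\dim X^{\rho}(O)=\lfloor\rho^2m^2/4\rfloor$.
\end{cor}

\begin{proof}
Identify $\tilde O/\cc$ with the ring of a finite subscheme of $m$ disjoint copies of $\PP^1$, supported at one point of each copy. Pinching along the subring $O/\cc$ gives a curve $\Lambda$ as in Theorem \ref{star}, with $\hat{\calO}_{\Lambda,o}=O$. That theorem and Lemma \ref{product} give
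$$-m\rho^2+\dim X^{\rho}(O)=\dim\calT^{\rho}_{\Lambda}\leq\fl{\rho^2m^2/4}-m\rho^2 .$$
The opposite inequality is Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The inequality follows from Lemma \ref{product} and Proposition \ref{lower}. A point in general position is resolved by one blow-up, so the statement about equality follows from Corollary \ref{ordinary}.
\end{proof}

\section{The Castelnuovo bound}

In this last section we pass from concurrent lines to curves with arbitrary singularities. The degeneration of a variety to the cone over a hyperplane section is classical, see for example \cite{Pinkham}. We need to check that the sheaves can be carried along without acquiring torsion.

\subsection{Degeneration to a cone}\label{cone}
Let $C\subset\PP^r$ be a reduced curve of degree $d$. Assume that the hyperplane $x_0=0$ meets $C$ transversally, in a set $\Gamma$ of $d$ points. Let $\calC\subset\PP^r\times\Aff^1$ be defined by the polynomials
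$$f(tx_0,x_1,\ldots,x_r),$$
where $f$ runs through the homogeneous ideal of $C$. Over $\Gm\subset\Aff^1$ the family $\calC$ is isomorphic to $C\times\Gm$.

Let $\Lambda$ be the union of the $d$ lines that join $o=(1:0:\cdots:0)$ to the points of $\Gamma$. The fibre $\calC_0$ is a cone with vertex $o$ over the reduced scheme $\Gamma$, so it agrees with $\Lambda$ away from $o$. The ideal of $\Lambda$ in $\calC_0$ is thus supported at $o$. It annihilates every coherent sheaf on $\calC_0$ that has no non-zero subsheaf with finite support. Such sheaves are therefore the same as torsion free sheaves on $\Lambda$.

\begin{lemma}\label{limit}
Let $F$ be a torsion free sheaf on $C$. Its pull-back to $C\times\Gm$ extends to a coherent sheaf on $\calC$ that is flat over $\Aff^1$, and whose fibre over $0$ is a torsion free sheaf on $\Lambda$.
\end{lemma}

\begin{proof}
Choose any coherent extension $\calG$ to $\calC$. The scheme $\calC$ has codimension $r-1$ in $\PP^r\times\Aff^1$. Put $\calF=\calG^{\vee\vee}$, where $(-)^{\vee}=\mathscr{E}xt^{r-1}(-,\calO_{\PP^r\times\Aff^1})$. This is again a sheaf on $\calC$. It is pure of dimension two, it satisfies Serre's condition $S_2$ on its support, and it agrees with $\calG$ where $\calG$ is Cohen--Macaulay of dimension two \cite[Section 1.1]{HL}. In particular it agrees with $\calG$ over $\Gm$.

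As $\calC_0$ has dimension one, no associated point of $\calF$ lies over $0$. Hence $\calF$ is flat over $\Aff^1$. It has depth two at the closed points of its support, so $\calF/t\calF$ has depth one at the closed points of its support.
\end{proof}

\begin{thm}\label{reduced}
Let $k$ have any characteristic, and let $C\subset\PP^r$ be a reduced curve of degree $d$. Assume that some hyperplane meets $C$ transversally in $d$ points, no three of which are collinear. Then
$$\dim\calT^{\rho}_C\leq\fl{\frac{\rho^2(d-2)^2}{4}}-\rho^2 .$$
\end{thm}

\begin{proof}
We use the notation of \ref{cone}. Let $\calX\ra\Aff^1$ be the stack of pure one-dimensional sheaves on the fibres of $\calC$ whose Hilbert polynomial has leading coefficient $\rho d$. Let $\calZ$ be an irreducible component of $\calT^{\rho}_C$, and let $\bar{\calZ}$ be the reduced closure of $\calZ\times\Gm$ in $\calX$. It is integral, of dimension $\dim\calZ+1$.

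By Lemma \ref{limit} the fibre $\bar{\calZ}_0$ is not empty, so by \ref{conventions} (3) it has the same dimension as $\calZ$. Its points are torsion free sheaves on $\Lambda$, with ranks $\rho_1,\ldots,\rho_d$ that add up to $\rho d$. Such ranks satisfy $\sum\rho_i^2\geq\rho^2d$. Since no three points of $\Gamma$ are collinear, the vertex of $\Lambda$ is in general position. Theorem \ref{star} now gives
$$\dim\calZ\leq\fl{\frac{\rho^2d^2}{4}}-\rho^2d=\fl{\frac{\rho^2(d-2)^2}{4}}-\rho^2 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the general position theorem \cite[Chapter III, \S 1]{ACGH}. In characteristic zero, a general hyperplane meets an integral curve of degree $d$ that spans $\PP^r$ transversally, in a set $\Gamma$ of $d$ points of which any $r$ are linearly independent. For $r=3$ the bound for $\calT^{\rho}_C$ is then Theorem \ref{reduced}.

Let $r\geq 4$, and project from a point $p\in\Gamma$. As $p$ is a smooth point of $C$, the projection extends to a finite morphism $f\colon C\ra C'$ onto a curve that spans $\PP^{r-1}$, and $\deg f\cdot\deg C'=d-1$. The other $d-1$ points of $\Gamma$ have distinct images, which lie in a hyperplane. Hence $C'$ has degree $d-1$, and $f$ is birational.

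An $\calO_{C'}$-linear map between torsion free sheaves on $C$ is linear over the common function field, and is therefore $\calO_C$-linear. So the push-forward map
$$f_*\colon\calT^{\rho}_C\ra\calT^{\rho}_{C'}$$
is fully faithful on geometric points, and $\dim\calT^{\rho}_C\leq\dim\calT^{\rho}_{C'}$. The number $d-r+1$ is the same for $C$ and $C'$, and the bound follows by induction on $r$. The bound for $\bar J(C)$ is the case $\rho=1$, by \eqref{gerbe}.

Finally let $d>r$, and put $m=d-r+1\geq 2$. The rational curve parametrised by
$$t\mapsto(1:t^m:t^{m+1}:\cdots:t^d)$$
has degree $d$, spans $\PP^r$, and has a point of multiplicity $m$. By Theorem \ref{local} its stack $\calT^{\rho}_C$ has dimension at least $\lfloor\rho^2m^2/4\rfloor-\rho^2$. So the bound is attained in every rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Theorems \ref{local} and \ref{main} with $\rho=2$ give
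$$4(g-1)+\sum_Pm_P^2\leq\dim\calT^2_C\leq(d-r+1)^2-4 .$$
\end{proof}

\begin{cor}\label{quot}
Let $C$ be as in Theorem \ref{main}, of geometric genus $g$, and let $F$ be a torsion free sheaf of rank one on $C$. Let $\Quot^n(F)_P$ denote the locus of quotients of length $n$ supported at $P$. For any distinct points $P_1,\ldots,P_c$ of $C$ and any $n_1,\ldots,n_c\geq 0$ we have
$$\sum_{i=1}^c\dim\Quot^{n_i}(F)_{P_i}\leq\fl{\frac{(d-r+1)^2}{4}}-g .$$
\end{cor}

\begin{proof}
Let $O=\hat{\calO}_{C,P}$. A point of $\Quot^n(F)_P$ is a submodule $L$ of colength $n$ in $\hat F_P$. The fractional ideal $\tilde OL$ is principal, and there are finitely many possibilities for it. Dividing by a generator embeds each of the corresponding strata in $X^1(O)$. So the sum is at most $\sum_i\dim X^1(\hat{\calO}_{C,P_i})$. By Lemma \ref{product} and \eqref{gerbe} this is at most $\dim\bar J(C)-g$.
\end{proof}

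\begin{ex}
Let $C$ be an integral curve on a quadric cone in $\PP^3$, with multiplicity $m\geq 2$ at the vertex. Assume that its strict transform on the minimal resolution is smooth, and meets a ruling $a\geq 1$ times. Then $d=2a+m$, and adjunction gives $g=(a-1)(a+m-1)$. Hence $4g+m^2=(d-2)^2$. So Theorem \ref{mult} is an equality for all these curves, and the bounds of Theorems \ref{main} and \ref{local} coincide in every rank.
\end{ex}

\begin{rem}
Theorem \ref{mult} says more than the bounds for the arithmetic genus of $C$ and of its plane projections. For example, a triple point may contribute only $2$ to the arithmetic genus, and it contributes $3$ in the plane. For a non-planar curve in $\PP^3$ these bounds allow about $d^2/8$ and $d^2/6$ triple points respectively. The theorem allows at most $(d-2)^2/9$.
\end{rem}

\begin{rem}
Some hypothesis on the hyperplane section is needed in Theorem \ref{reduced}, as smooth plane curves show. We have not classified the curves for which equality holds in Theorem \ref{main}. Nor do we have a formula for $\dim X^{\rho}(O)$ at an arbitrary singularity. The lower bound of Proposition \ref{lower} is already strict, in rank one, for three concurrent lines in a plane.
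\end{rem}

\end{document}
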